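# Scaling limits of random rectangulations and clumped permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generic rectangulations are encoded by Reading's 2-clumped permutations. These form the second level of a hierarchy that starts with the twisted Baxter permutations. We determine the scaling limit at every level: uniform $k$-clumped permutations converge to a skew Brownian permuton with explicit rational parameters, equal to $(-7/8,7/15)$ for generic rectangulations. We also obtain the joint limit of the associated partial order. As a consequence, twisted Baxter permutations have asymptotically $n^2/8$ inversions on average and do not converge to the Baxter permuton. The proofs use the coalescent-walk method of Borga and Maazoun, with two families of trajectories driven by one walk in the quadrant.

## 1 Introduction and main results

Clumped permutations were introduced by Reading [21] in his study of rectangulations. Consider two adjacent entries $\sigma(t),\sigma(t+1)$ of a permutation. Mark each value strictly between them according to whether it is written before or after the pair. A *clump* of the pair is a maximal run of consecutive values with the same mark. The permutation is *$k$-clumped* if each of its descents has at most $k$ clumps.

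The 1-clumped permutations are the *twisted Baxter permutations*. They are in bijection with Baxter permutations and with diagonal rectangulations [18]. The 2-clumped permutations are in bijection with *generic rectangulations* [21]. These are tilings of a rectangle by rectangles, no four sharing a corner, considered up to deformations that preserve all contacts. For every $k$, the $k$-clumped permutations form a lattice quotient of the weak order [20, 21]. We ask what a large uniform element of these families looks like.

Such questions have been answered for a few other families. Separable permutations and many substitution-closed classes were treated in [2, 3]. Borga and Maazoun [8, 9] introduced coalescent-walk processes to prove that Baxter permutations converge to the *Baxter permuton*. Borga [4] then constructed the *skew Brownian permutons* $\mu_{\rho,q}$, among which the Baxter permuton is $\mu_{-1/2,1/2}$, and proposed them as a universality class. He showed that semi-Baxter and strong-Baxter permutations belong to it [5], and Schnyder woods give a further example [7]. See [6] for a survey. For generic rectangulations, Fusy, Narmanli and Schaeffer [13] found the growth rate $27/2$, using a quadrant walk of correlation $-7/8$. To our knowledge, the permuton limit of $k$-clumped permutations was not known for any $k\ge1$.

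A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. The permuton $\mu_\sigma$ of a permutation of size $n$ spreads mass $1/n$ uniformly on each cell $(t,\sigma(t))$ of the $n\times n$ grid. We use the weak topology. The definition of $\mu_{\rho,q}$ is recalled in Section 3.1. For $N>1$, set
$$
\rho(N)=-\frac{N-1}{N+1},\qquad q(N)=\frac{N-1}{2N},\qquad \tilde q(N)=\frac{2(N-1)}{3N-1}.
$$

**Theorem 1.** *Fix $k\ge1$ and let $N=(2k+1)(2\lfloor k/2\rfloor+1)$. If $\sigma_n$ is a uniform $k$-clumped permutation of size $n$, then*
$$\mu_{\sigma_n}\xrightarrow{d}\mu_{\rho(N),q(N)}.$$

A rectangulation corresponds to a whole class of permutations. Call two permutations equivalent if they are related by successive exchanges of adjacent entries having more than $k$ clumps. Each class is an interval $[\sigma,\bar\sigma]$ of the weak order, and $\sigma$ is its only $k$-clumped element (see Section 2.3).

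Write $s\prec t$ if $\sigma(s)$ is written before $\sigma(t)$ in every member of the class. This partial order is the Baxter poset [19] for $k=1$, and the strong poset of the rectangulation [1] for $k=2$. It is encoded by the permutation
$$\tau(t)=n+1-\bar\sigma^{-1}(\sigma(t)),$$
since $s\prec t$ if and only if $s<t$ and $\tau(s)>\tau(t)$. Our second result gives its limit.

**Theorem 2.** *In the setting of Theorem 1, let $\tau_n$ encode the partial order of $\sigma_n$. Then*
$$(\mu_{\sigma_n},\mu_{\tau_n})\xrightarrow{d}\big(\mu_{\rho(N),q(N)},\ \mu_{\rho(N),\tilde q(N)}\big),$$
*where both permutons are driven by the same Brownian excursion.*

The first values are the following.

| $k$ | $\rho$ | $q$ | $\tilde q$ |
|---|---|---|---|
| 1 (twisted Baxter permutations) | $-1/2$ | $1/3$ | $1/2$ |
| 2 (generic rectangulations) | $-7/8$ | $7/15$ | $7/11$ |
| 3 | $-10/11$ | $10/21$ | $20/31$ |

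**Corollary 3.** *The expected number of inversions of a uniform twisted Baxter permutation of size $n$ is $(1+o(1))\,n^2/8$. In particular, these permutations do not converge to the Baxter permuton.*

Theorem 1 is a special case of a universality result. Let $(\omega_j)_{j\ge0}$ be a finitely supported non-negative sequence with $\omega_1>0$. Give weight $\omega_j$ to a descent with $j$ clumps, and weight a permutation by the product over its descents. By monotonicity, there is a unique $w\in(0,1)$ with $\sum_{j\ge1}j\omega_jw^{-j}=\sum_{j\ge1}jw^j$. Set
$$
N=\frac{\sum_{j\ge1}j^2\,(w^j+\omega_jw^{-j})}{\sum_{j\ge1,\ j\text{ odd}}(w^j+\omega_jw^{-j})}>1.\tag{1}
$$

**Theorem 4.** *Let $\sigma_n$ be a permutation of size $n$ sampled proportionally to its weight. Then $\mu_{\sigma_n}\xrightarrow{d}\mu_{\rho(N),q(N)}$, with $N$ given by (1).*

For example, twisted Baxter permutations with weight $\lambda$ per descent have $N=1+2\sqrt\lambda$. Hence every $\rho\in(-1,0)$ occurs.

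We now describe what is taken from earlier work. The strategy is that of [8, 9], which has a precursor in [14]. One reads the relative order of two entries from the sign of a trajectory driven by a plane walk, identifies its limit by pathwise uniqueness, and then conditions the walk. The continuum equation and its well-posedness come from [4]. Our encoding is a form of the Françon–Viennot bijection [12]. Such encodings were applied to rectangulations in [17, 1], where consecutive steps of the walk interact. Martingale arguments leading from locally perturbed walks to skew Brownian motion [15] appear for instance in [16].

Our contribution is to find the two families of trajectories and to compute their skewness exactly for every $k$. To do so we group the Françon–Viennot data into independent steps. This creates an extra constraint on one axis, which we show does not affect the limit.

**Outline of the paper.** Section 2 contains the discrete constructions. In Section 3 we state two limit results and deduce the theorems above. These two results are proved in Appendices A and B.

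## 2 Clumped permutations, walks in the quadrant and coalescent-walk processes

### 2.1 From permutations to walks

Fix a permutation $\sigma$ of size $n$. The values $\sigma(t),\dots,\sigma(n)$ are *free at time $t$*. A *gap* is a maximal interval of free values. Let $x_t$ and $y_t$ count the gaps at time $t$ lying entirely below and entirely above $\sigma(t)$. Let $\varepsilon_t$ and $\eta_t$ be the indicators that $\sigma(t)-1$ and $\sigma(t)+1$ are free at time $t$. Define
$$W_t=(X_t,Y_t)=(x_t,\ y_t+\eta_t),\qquad e_t=\Delta X_t-\Delta Y_t,$$
where $\Delta X_t=X_{t+1}-X_t$, and likewise for $Y$. We call $\ell_t=(e_t,\eta_{t+1})$ the $t$-th *letter* of $\sigma$.

To an arbitrary letter $(e,\eta)\in\mathbb Z\times\{0,1\}$ we attach the number $\varepsilon\in\{0,1\}$ congruent to $e+\eta+1$ modulo 2, and the step
$$
(\Delta X,\Delta Y)=\Big(\frac{d+e}2,\frac{d-e}2\Big),\qquad d=\varepsilon+\eta-1=(2\eta-1)\mathbf 1_{\{e\text{ odd}\}}.\tag{2}
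$$
Equivalently,
$$
\Delta X=\Big\lfloor\frac{e+\eta}2\Big\rfloor,\qquad \Delta Y-\eta=\varepsilon-1-\Delta X=-\Big\lceil\frac{e+\eta}2\Big\rceil.\tag{3}
$$

**Lemma 5.** *The map $\sigma\mapsto(\eta_1,\ell_1,\dots,\ell_{n-1})$ is a bijection onto the sequences whose walk, started at $W_1=(0,\eta_1)$ with steps (2), satisfies*
$$X_t\ge0\ \text{ and }\ Y_t\ge\eta_t\quad(1\le t\le n),\qquad W_n=(0,0).\tag{4}$$
*There is a descent at $t$ if and only if $e_t+\eta_{t+1}\le0$, and it then has $-e_t$ clumps.*

*Proof.* Counting gaps gives
$$x_{t+1}+y_{t+1}=x_t+y_t+\varepsilon_t+\eta_t-1,$$
together with $x_1=y_1=0$ and $x_n=y_n=\varepsilon_n=\eta_n=0$. Conversely, take non-negative integers $x_t,y_t$ and bits $\varepsilon_t,\eta_t$ satisfying these relations. Start with one slot $\square$. At time $t$, replace the $(x_t+1)$-th slot by $\square^{\varepsilon_t}\,t\,\square^{\eta_t}$. The final word is $\sigma^{-1}$ for the unique $\sigma$ with these data.

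The displayed relation reads $\Delta X_t+\Delta Y_t=\varepsilon_t+\eta_{t+1}-1$. So $\ell_t$ determines $\varepsilon_t$ and the step through (2), which proves the first claim.

At time $t+1$ there are $x_t+\varepsilon_t$ gaps below $\sigma(t)$. Hence there is a descent exactly when $j:=\varepsilon_t-\Delta X_t\ge1$. By (3), this means $e_t+\eta_{t+1}\le0$.

In that case the interval $[\sigma(t+1),\sigma(t)]$ consists of $2j$ runs, alternately free and not free at time $t+1$. Deleting its endpoints removes the first run if $\eta_{t+1}=0$, and the last run if $\varepsilon_t=1$. This leaves $2j-(1-\eta_{t+1})-\varepsilon_t=-e_t$ clumps. ∎

### 2.2 The coalescent-walk process of a permutation

Given any sequence of letters and a time $s$, define $Z=Z^{(s)}$ by $Z_s=0$ and
$$
Z_{t+1}=Z^*+\eta_{t+1}\mathbf 1_{\{Z^*\ge0\}},\qquad
Z^*=\begin{cases}Z_t+\Delta Y_t-\eta_{t+1}&\text{if }Z_t\ge0,\\ Z_t-\Delta X_t&\text{if }Z_t<0.\end{cases}\tag{5}
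$$
Between changes of sign, $Z$ follows $Y$ on the non-negative side and $-X$ on the negative side. By (3), the map $Z_t\mapsto Z_{t+1}$ is non-decreasing. So $(Z^{(s)})_s$ is a coalescent-walk process in the sense of [8].

**Proposition 6.** *For the letters of $\sigma$ and $s<t$, we have $\sigma(s)>\sigma(t)$ if and only if $Z^{(s)}_t\ge0$.*

*Proof.* For $t>s$, let $P_t$ count the gaps below $\sigma(s)$ at time $t$. Then $\sigma(s)>\sigma(t)$ exactly when $P_t>x_t$. Moreover,
$$P_{s+1}=x_s+\varepsilon_s,\qquad P_{t+1}=P_t+(\varepsilon_t+\eta_t-1)\mathbf 1_{\{P_t>x_t\}}.$$
Induction using (3) gives $Z_t=P_t-x_t-1+\eta_t\mathbf 1_{\{P_t>x_t\}}$, and the claim follows. ∎

**Example.** For $\sigma=3142$, the walk is $(0,1),(0,2),(1,0),(0,0)$ and the letters are $(-1,1),(3,0),(-1,0)$. The trajectory $Z^{(1)}$ is $0,1,-1,0$, in agreement with $3>1$, $3<4$ and $3>2$.

### 2.3 The trajectories of the partial order

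Fix $k\ge1$. The weak order compares permutations by inclusion of their sets of inverted pairs of values. We use the following result of Reading [20, 21]:

> There is a lattice congruence of the weak order under which two permutations differing by an exchange of adjacent entries are congruent if and only if that pair has more than $k$ clumps. Its classes are intervals, and their minima are the $k$-clumped permutations.

Let $\sigma$ be $k$-clumped. Since its class is an interval, the class consists exactly of the rearrangements of $\sigma$ given by linear extensions of $\prec$. Moreover, $s<t$ and $\sigma(s)>\sigma(t)$ imply $s\prec t$.

To avoid a boundary case, declare $n+2,n+4,\dots$ free at all times, leaving $W$ unchanged. A *border at time $t$* is an integer $v\ge1$ such that exactly one of $v-1$ and $v$ is free. Let $g_r$ be the $k$-th smallest border at time $r$ in $[\sigma(r)+2,\infty)$. Fix $s$ and put
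$$C=\{r:s\preceq r\},\qquad f_t=\max\{g_r:r\in C,\ r<t\}\quad(t>s).$$

**Lemma 7.** *For $t>s$, we have $t\in C$ if and only if $\sigma(t)\le f_t$.*

*Proof.* We argue by induction on $t$. List first the indices below $t$ outside $C$, then those in $C$, then $t,\dots,n$, each group in increasing order. This is a linear extension, because $C$ is an upper set. Now move $t$ leftwards through the second group, one exchange at a time.

When $t$ meets $r\in C$, the indices in front of the pair are $1,\dots,r-1$ and those $u\notin C$ with $r<u<t$. By induction, the latter satisfy $\sigma(u)>g_r$. So the values in $(\sigma(r),g_r]$ written before the pair are those that are not free at time $r$. Consequently, if $\sigma(t)>\sigma(r)$, the pair has more than $k$ clumps exactly when $\sigma(t)>g_r$.

If $\sigma(t)>f_t$, all the exchanges therefore stay in the class. They bring $t$ before $s$, so $t\notin C$.

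Conversely, suppose $t\notin C$. Then no $r\in C$ satisfies $r\prec t$. Each exchange thus gives a linear extension and involves values $\sigma(t)>\sigma(r)$. Hence $\sigma(t)>g_r$ for all $r\in C$ with $r<t$. ∎

We now express this rule through the letters. Given any sequence of letters, set $G_s=2$. For $t\ge s$, define
$$D_t=G_t+\eta_t-2,\qquad I_t=\mathbf 1_{\{G_t>\varepsilon_t\}},$$
and
$$
G_{t+1}=\begin{cases}(D_t\vee k)+\eta_t+2\varepsilon_t-2\Delta X_t&\text{if }I_t=1,\\ G_t-2\Delta X_t&\text{if }I_t=0.\end{cases}\tag{6}
$$
Our second family of trajectories is
$$
\tilde Z^{(s)}_t=\begin{cases}\tfrac12\big((D_t\vee k)+\eta_t\big)&\text{if }I_t=1,\\ \tfrac12(G_t-2)&\text{if }I_t=0.\end{cases}
$$
This is positive in the first case and negative in the second.

**Proposition 8.** *For the letters of a $k$-clumped permutation and $s<t$, we have $\tau(s)>\tau(t)$ if and only if $\tilde Z^{(s)}_t\ge0$.*

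*Proof.* Between times $t$ and $t+1$, the set of borders changes only at $\sigma(t)$ and $\sigma(t)+1$. By Lemma 7, either $f_{t+1}=f_t<\sigma(t)$, or $f_{t+1}=f_t\vee g_t\ge\sigma(t)+2$. By induction, $f_t$ is therefore a border at time $t$. Let $F_t$ be its rank among these borders, counted from below.

At time $t$ there are $2x_t+\varepsilon_t$ borders smaller than $\sigma(t)$. So $t\in C$ exactly when $F_t-2x_t>\varepsilon_t$. If $t\notin C$, then $F_{t+1}=F_t$.

The number of borders at most $\sigma(t)+1$ is $2x_t+2-\eta_t$ at time $t$, and $2x_t+2\varepsilon_t+\eta_t$ at time $t+1$. So for $t\in C$,
$$F_{t+1}=2x_t+2\varepsilon_t+\eta_t+\big((F_t-2x_t-2+\eta_t)\vee k\big).$$
For $t=s$, the same formula holds with the last term equal to $k$. Comparing with (6) gives $G_t=F_t-2x_t$ for $t>s$. Hence $I_t=\mathbf 1_{\{s\prec t\}}$. ∎

## 3 Convergence to the skew Brownian permutons

We first represent the model of Theorem 4 as a conditioned random walk. Define a probability measure on letters by
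$$
\nu(e,\eta)=\frac{w^e}{S}\times\begin{cases}\omega_{-e}&\text{if }e+\eta\le0,\\1&\text{otherwise,}\end{cases}
$$
where $S$ is the normalizing constant. Let $\mathcal E_n$ be the event (4).

By Lemma 5, the letters of $\sigma$ have probability $S^{1-n}w^{\eta_1}$ times the weight of $\sigma$, since $\sum_te_t=\eta_1$. So, given $\eta_1$, the letters of $\sigma_n$ are i.i.d. with law $\nu$, conditioned on $\mathcal E_n$.

The choice of $w$ gives $\mathbb Ee=0$. For $e\ne0$ we have $\nu(e,0)=\nu(e,1)$, so $\mathbb Ed=\mathbb E[de]=0$. Put
$$\theta=\mathbb P(e\text{ odd})=\mathbb Ed^2,\qquad V=\tfrac14(\mathbb Ee^2+\theta).$$
Then $N=\mathbb Ee^2/\theta$. The steps (2) are centered, both coordinates have variance $V$, and their correlation is $\rho=\rho(N)$.

The *uniform case* is $\omega_j=\mathbf 1_{\{j\le k\}}$. There $w=k/(k+1)$ and
$$
\nu(e,\eta)=\tfrac12(1-w)w^{e+k}\quad(e\ge-k),\qquad \mathbb Ee^2=k(k+1),\qquad\theta=\frac{2\lceil k/2\rceil}{2k+1}.\tag{7}
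$$
This gives the value of $N$ in Theorem 1. In this case $\varepsilon$ is a fair bit independent of $e$.

### 3.1 The limiting objects

Let $\mathscr W=(\mathscr X,\mathscr Y)$ be a plane Brownian motion with unit variances and correlation $\rho\in(-1,1)$. For $q\in[0,1]$, consider
$$
d\mathscr Z=\mathbf 1_{\{\mathscr Z>0\}}\,d\mathscr Y-\mathbf 1_{\{\mathscr Z\le0\}}\,d\mathscr X+(2q-1)\,d\mathscr L,\qquad \mathscr Z(0)=0,\tag{8}
$$
where $\mathscr L(t)=\lim_{\delta\to0}\frac1{2\delta}\int_0^t\mathbf 1_{\{|\mathscr Z(s)|\le\delta\}}ds$. Borga [4] proved that (8) has a pathwise unique strong solution $\mathscr Z_q$, which is a skew Brownian motion. Thus $\mathscr Z_q(t)=\Phi_{q,t}(\mathscr W|_{[0,t]})$ for a measurable map $\Phi_{q,t}$, and $\mathscr Z_q(t)\ne0$ almost surely for each $t>0$.

Let $\mathscr E$ be the Brownian excursion of duration one and correlation $\rho$ in the quadrant. It stays in the open quadrant during $(0,1)$. For $0<u<v<1$, the law of its increments
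$$\mathscr E^{u,v}=(\mathscr E(u+t)-\mathscr E(u))_{0\le t\le v-u}$$
is absolutely continuous with respect to that of $\mathscr W|_{[0,v-u]}$.

The solution of (8) driven by $\mathscr E$ from time $u$ is $\mathscr Z_q^{(u)}(v)=\Phi_{q,v-u}(\mathscr E^{u,v})$, taken in a jointly measurable version. Following [4], set
$$
\varphi_q(u)=\operatorname{Leb}\{v<u:\mathscr Z_q^{(v)}(u)<0\}+\operatorname{Leb}\{v>u:\mathscr Z_q^{(u)}(v)\ge0\}.
$$
The *skew Brownian permuton* $\mu_{\rho,q}$ is the image of Lebesgue measure on $[0,1]$ under $u\mapsto(u,\varphi_q(u))$.

### 3.2 The unconditioned and conditioned scaling limits

The main technical result identifies the skewness of our two families. It is proved in Appendix A.

**Theorem 9.** *Let the letters $(\ell_t)_{t\in\mathbb Z}$ be i.i.d. with law $\nu$, and let $W_0=0$. Then, for the topology of uniform convergence on compact sets,*
$$
\frac1{\sqrt{nV}}\big(W_{\lfloor nt\rfloor},Z^{(0)}_{\lfloor nt\rfloor}\big)_{t\ge0}\xrightarrow{d}(\mathscr W,\mathscr Z_{q(N)}).
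$$
*In the uniform case, the same holds with $\tilde Z^{(0)}$ and $\tilde q(N)$ in place of $Z^{(0)}$ and $q(N)$.*

The conditioning is handled by the next statement, proved in Appendix B.

**Proposition 10.** *Fix $\eta_1\in\{0,1\}$ and condition the i.i.d. letters on $\mathcal E_n$.*

1. *The walk, rescaled by $n$ in time and by $\sqrt{nV}$ in space, converges in distribution to $\mathscr E$.*
2. *For each $\delta>0$ and all large $n$, the law of $(\ell_t)_{\delta n\le t\le(1-\delta)n}$ has density at most $C_\delta$ with respect to the i.i.d. law.*

### 3.3 Proofs of the main results

*Proof of Theorems 1, 2 and 4.* Averaging over $\eta_1$ shows that Proposition 10 applies to the letters of $\sigma_n$. By Skorokhod's theorem, we may realize all the $\sigma_n$ and $\mathscr E$ on one probability space so that the rescaled, linearly interpolated walks $\mathscr E_n$ converge uniformly to $\mathscr E$ almost surely.

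Fix $0<u<v<1$ and write $q=q(N)$. Put
$$\chi_n=\mathbf 1\{Z^{(\lceil nu\rceil)}_{\lceil nv\rceil}\ge0\},\qquad \phi=\mathbf 1\{\Phi_{q,v-u}\ge0\}.$$
We claim that $\chi_n\to\phi(\mathscr E^{u,v})$ in $L^1$.

Given $\gamma>0$, choose a continuous function $\psi$ on path space, with values in $[0,1]$, such that $\mathbb E|\phi-\psi|<\gamma$ both under the Brownian law and under the law of $\mathscr E^{u,v}$. For i.i.d. letters, Theorem 9 and the fact that $\mathscr Z_q(v-u)\neq0$ give
$$\limsup_n\mathbb E|\chi_n-\psi(\mathscr E_n^{u,v})|\le\gamma.$$
This variable depends only on letters with indices in $[nu-2,nv+2]$. By Proposition 10(2), the same bound holds for $\sigma_n$ with $C\gamma$ in place of $\gamma$, where $C$ does not depend on $\gamma$. Since $\psi(\mathscr E_n^{u,v})\to\psi(\mathscr E^{u,v})$, we obtain
$$\limsup_n\mathbb E|\chi_n-\phi(\mathscr E^{u,v})|\le(C+1)\gamma.$$
This proves the claim.

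Now
$$\frac{\sigma_n(\lceil nu\rceil)}n=\int_0^1\mathbf 1\{\sigma_n(\lceil nv\rceil)\le\sigma_n(\lceil nu\rceil)\}\,dv.$$
By Proposition 6, the claim and dominated convergence, this tends to $\varphi_q(u)$ in $L^1(\mathbb P\otimes du)$. Hence $\mu_{\sigma_n}\to\mu_{\rho,q}$ in probability. This proves Theorem 4, and Theorem 1 follows by (7).

In the uniform case, the same argument applies to $\tilde Z$ on the same probability space. With Proposition 8, it gives $\mu_{\tau_n}\to\mu_{\rho,\tilde q(N)}$ in probability. This proves Theorem 2. ∎

*Proof of Corollary 3.* The inversions of $\tau_n$ are the comparable pairs of $\prec$, so
$$\operatorname{inv}(\tau_n)=\tbinom n2-\big(\operatorname{inv}(\bar\sigma_n)-\operatorname{inv}(\sigma_n)\big).$$
Writing permutations backwards permutes the classes and exchanges their minima and maxima. Therefore $\mathbb E\operatorname{inv}(\bar\sigma_n)=\binom n2-\mathbb E\operatorname{inv}(\sigma_n)$, and
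$$\mathbb E\operatorname{inv}(\tau_n)=2\,\mathbb E\operatorname{inv}(\sigma_n).$$

For $k=1$, Theorem 2 says that $\tau_n$ converges to the Baxter permuton. Inversion density is a bounded continuous function on permutons. Its expectation for the Baxter permuton is $1/2$, by [8] and the invariance of Baxter permutations under reversal. So $\mathbb E\operatorname{inv}(\tau_n)\sim n^2/4$, and the result follows. ∎

## A The proof of Theorem 9

For a real number $z$, write $z^+$ and $z^-$ for its positive and negative parts.

### A.1 A convergence criterion

Let $H_t\in\{0,1\}$ be a function of the letters $(\ell_r)_{r<t}$. Define the martingales
$$A_t=\sum_{0\le r<t}H_r\,\Delta Y_r,\qquad B_t=\sum_{0\le r<t}(1-H_r)\,\Delta X_r.$$

**Lemma 11.** *Let $(U_t)_{t\ge0}$ be a real process such that, for some constant $c$, we have $H_t=1$ when $U_t>c$ and $H_t=0$ when $U_t<-c$. Let $T_1<T_2<\cdots$ be finite random times, and let $\Lambda_t=\#\{j:T_j\le t\}$. Suppose that, for constants $a,b>0$, almost surely*
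$$U_{T_j}=o(j),\qquad U_t^+-A_t\sim a\Lambda_t,\qquad U_t^--B_t\sim b\Lambda_t.$$
*Then $(W,U)$, rescaled as in Theorem 9, converges in distribution to $(\mathscr W,\mathscr Z_q)$ with $q=a/(a+b)$.*

*Proof.* Let $L_t=\max_{r\le t}(-A_r-B_r)$. We have
$$-A_r-B_r=(a+b)\Lambda_r-|U_r|+o(\Lambda_r).$$
Using $|U_r|\ge0$ for an upper bound, and $r=T_{\Lambda_t}$ for a lower bound, gives $L_t\sim(a+b)\Lambda_t$. Hence, almost surely,
$$U^+_t=A_t+qL_t+o(L_t),\qquad U^-_t=B_t+(1-q)L_t+o(L_t).\tag{9}$$

The increments of the martingales $X,Y,A,B$ have bounded fourth moments. By Burkholder's inequality and Kolmogorov's criterion, the rescaled processes are tight, with continuous limits. Let $(\mathscr X,\mathscr Y,\mathscr A,\mathscr B)$ be a subsequential limit.

By uniform integrability, its components are martingales in their joint filtration. The predictable brackets of $(X,Y)$ and of $A+B$ are deterministic. By Lévy's characterization, $(\mathscr X,\mathscr Y)$ is a Brownian motion of correlation $\rho$ in that filtration, and $\mathscr A+\mathscr B$ is a standard Brownian motion.

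Let $\mathscr L$ be the running maximum of $-\mathscr A-\mathscr B$. By (9), the rescaled $U$ converges jointly to
$$\mathscr Z=\mathscr A-\mathscr B+(2q-1)\mathscr L,\qquad\text{and}\qquad|\mathscr Z|=\mathscr A+\mathscr B+\mathscr L.$$
So $|\mathscr Z|$ is a reflected Brownian motion. In particular, $\mathscr Z$ spends zero time at $0$, and $\mathscr L$ is the local time appearing in (8).

It follows that $n^{-1}\sum_{r<nt}H_r$ converges jointly to $\int_0^t\mathbf 1_{\{\mathscr Z>0\}}ds$. This integral therefore equals both $\langle\mathscr A\rangle_t$ and $\langle\mathscr A,\mathscr Y\rangle_t$. Thus $\mathscr A-\int\mathbf 1_{\{\mathscr Z>0\}}d\mathscr Y$ has zero bracket and vanishes. In the same way, $\mathscr B=\int\mathbf 1_{\{\mathscr Z\le0\}}d\mathscr X$.

Hence $\mathscr Z$ solves (8), and pathwise uniqueness identifies the limit. ∎

### A.2 The skewness of the first family

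Take $U=Z=Z^{(0)}$ and $H_t=\mathbf 1_{\{Z_t\ge0\}}$. Let $T_j$ be the successive times with $Z_{t-1}\ge0>Z_t$. Let $T_j'$ be the first time after $T_j$ with $Z_t\ge0$. These times are finite by recurrence of $X$ and $Y$. We drop the index $j$.

By (5), the processes $Z^+-A$ and $Z^--B$ move only at these times, by the following amounts.

| | at $T$ | at $T'$ |
|---|---|---|
| $Z^+-A$ | $-Z_T-\eta_T$ | $Z_{T'}$ |
| $Z^--B$ | $-Z_T$ | $Z_{T'}-\eta_{T'}$ |

*The law at $T$.* By (3), a letter $(e,\eta)$ takes $z\ge0$ to $-i<0$ exactly when $e+\eta\in\{2(z+i)-1,\,2(z+i)\}$. For given $\eta$, this has probability $S^{-1}(1+w)w^{2z+2i-1-\eta}$. So $(Z_T,\eta_T)$ is independent of the past, $-Z_T$ is geometric with ratio $w^2$, and
$$\mathbb E\eta_T=\frac1{1+w}.$$
In particular, the quadruples $(Z_T,\eta_T,Z_{T'},\eta_{T'})$ are i.i.d.

Put $\xi=-\Delta X$ and $J=\mathbb E\xi^+=\mathbb E\xi^-$. By (3), $\mathbb P(\xi=-i)$ is also proportional to $w^{2i}$ for $i\ge1$. Hence
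$$\mathbb P(Z_T=-i)=\frac{\mathbb P(\xi\le-i)}J=\frac1J\sum_{z\ge0}\mathbb P(z+\xi=-i).\tag{10}$$

*The law at $T'$.* Fix $y<0$. By (10), $J$ times the expected number of visits to $y$ during $[T,T')$ is the total probability of the $\xi$-paths that start in $\mathbb Z_{\ge0}$, then stay negative, and end at $y$. Reversing these paths, we get the probability that a $(-\xi)$-walk from $y$ ever enters $\mathbb Z_{\ge0}$. This probability is one.

Each negative site is thus visited $1/J$ times on average. Consequently,
$$\mathbb P\big(\ell_{T'-1}=\ell,\ Z_{T'}-\eta_{T'}=i\big)=J^{-1}\nu(\ell)\,\mathbf 1_{\{0\le i<\xi(\ell)\}}.\tag{11}$$

*The constants.* All entries of the table are integrable. By the law of large numbers, Lemma 11 applies, with $a$ and $b$ equal to the expected row sums. From (10) and (11),
$$b=\frac{\mathbb E[\xi^-(\xi^-+1)]+\mathbb E[\xi^+(\xi^+-1)]}{2J}=\frac V{2J}=\frac{\mathbb Ee^2+\theta}{8J}.$$

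If $e=-i<0$, then $\xi$ equals $\lceil i/2\rceil$ for $\eta=0$ and $\lfloor i/2\rfloor$ for $\eta=1$. These two cases are equally likely. If $e\geq 0$, then $\xi\le 0$. Therefore
$$J=\tfrac12\mathbb Ee^-=\tfrac12\mathbb Ee^+=\frac{w}{S(1-w)^2}.$$
Using (11), we also obtain
$$J\,\mathbb E\eta_{T'}=\mathbb E[\eta\,\xi^+]=\frac J2-\frac14\mathbb P(e<0,\ e\text{ odd}),$$
while
$$J\,\mathbb E\eta_T=\frac J2+\frac{w}{2S(1-w^2)}=\frac J2+\frac14\mathbb P(e>0,\ e\text{ odd}).$$
Thus
$$a=b+\mathbb E[\eta_{T'}-\eta_T]=\frac{\mathbb Ee^2-\theta}{8J}>0,\qquad \frac a{a+b}=\frac{N-1}{2N}.$$
This proves the first assertion of Theorem 9.

### A.3 The skewness of the second family

We now work in the uniform case (7). Take $U=\tilde Z^{(0)}$ and $H_t=\mathbf 1_{\{G_t\ge2\}}$. The indicators $H_t$ and $I_t$ differ only when $G_t=1$ and $\varepsilon_t=0$, and then $|U_t|\le k$. So the first hypothesis of Lemma 11 holds.

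By (2) and (6),
$$
\begin{aligned}
D_{t+1}&=(D_t\vee k)+\eta_t+2\Delta Y_t-\eta_{t+1}\\
&=(D_t\vee k)+\eta_t+\varepsilon_t-1-e_t&&\text{if }I_t=1,\\
D_{t+1}&=(G_t-\varepsilon_t)-1-e_t\ <\ k&&\text{if }I_t=0.
\end{aligned}\tag{12}
$$
Let $T_j$ be the successive times with $I_{t-1}=1$ and $D_t<k$. Let $T'_j$ be the first time $t\ge T_j$ with $I_t=1$. By (12), $D_{T'_j}<k$.

On $[T_j,T'_j)$ we have $I=0$, and $U$ follows $-X$. On $[T'_j,T_{j+1})$ we have $I=1$, because $D_t\ge k$ implies $G_t\ge2$. There $U$ follows $Y$. All these times are finite by recurrence.

The parity of $G$ is constant on $(T'_{j-1},T'_j]$. Call it $\beta_j\in\{0,1\}$. On that interval $\eta_t\equiv D_t+\beta_j$ modulo 2, so $D_t$ determines $(G_t,\eta_t)$. By (6),
$$\beta_{j+1}\equiv k+\eta_{T'_j}\equiv\beta_j+k-D_{T'_j}\pmod 2.\tag{13}$$
We again drop the index $j$.

*The law at $T$.* Given the past and $\varepsilon_t$, the variable $e_t+k$ is geometric. So the first case of (12) shows that $D_T$ is independent of $\beta$ and of the values of $D$ at all earlier times, with
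$$\mathbb P(D_T=i)=(1-w)w^{k-1-i}=\tfrac1k\,w^{k-i}\qquad(i<k).\tag{14}$$

*The law at $T'$.* Given $\beta$, the process $(D_t)_{T\le t\le T'}$ is a killed Markov chain on $\{i<k\}$. Its killing probability is $1$ if $G\ge2$, is $1/2$ if $G=1$, and is $0$ otherwise.

Put mass $1/k$ on every state. Then every value $g\le1$ of $G$ with parity $\beta$ has mass $2/k$. Hence every non-positive value of $G-\varepsilon$ has mass $1/k$. By (12), the mass at $i<k$ after one step is
$$\tfrac1k\,\mathbb P(e\le-1-i)=\tfrac1k(1-w^{k-i}).$$
Adding the entrance law (14) restores the mass $1/k$. The Green function is the minimal non-negative solution of this balance equation, so it is at most $1/k$ everywhere.

For either parity, the killing probabilities sum to $k$ over all states. The chain is killed almost surely, so the Green function must equal $1/k$ wherever killing is possible. We conclude that:

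- if $\beta=0$, then $D_{T'}$ is uniform on $\{0,\dots,k-1\}$;
- if $\beta=1$, then $D_{T'}$ has mass $1/k$ at each of $1,\dots,k-1$, and mass $1/(2k)$ at each of $-1$ and $0$. These last two values are the ones with $G_{T'}=1$.

*Stationary averages.* By (13), $(\beta_j)$ is a Markov chain. It leaves $0$ with probability $2\lceil k/2\rceil/(2k)$, and leaves $1$ with probability $(2\lfloor k/2\rfloor+1)/(2k)$. Its stationary law therefore gives mass $\theta$ to $1$. Under this law,
$$\mathbb ED_T=-1,\qquad \mathbb ED_{T'}=\frac{k-1}2-\frac\theta{2k},\qquad\mathbb P(G_{T'}=1)=\frac\theta k.$$

Moreover, $\beta+k$ is odd with probability $k/(2k+1)$. Independently, $k-D_T$ is odd with probability $(k+1)/(2k+1)$. Using (13) and $\eta_T\equiv D_T+\beta$, we get
$$\mathbb E[\eta_{T'}-\eta_T]=\frac k{2k+1}-\frac{k^2+(k+1)^2}{(2k+1)^2}=-\frac{\theta(1-\theta)}k.$$

*The constants.* Define $\hat A,\hat B$ like $A,B$, with $I$ in place of $H$. The processes $U^+-\hat A$ and $U^--\hat B$ move only at $T$ and $T'$. Their total changes over these two times are, respectively,
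$$\tfrac12\big(k-D_T+\eta_{T'}-\eta_T\big)$$
and
$$\tfrac12(G_{T'}-G_T)=\tfrac12\big(D_{T'}-D_T-\eta_{T'}+\eta_T\big).$$
Each single change, as well as $|U_T|$, is at most a constant times $1+|D_T|$. By (14), this is almost surely $o(j)$. The ergodic theorem for the Markov chain $(\beta_j,D_{T_j},D_{T_j'})$ shows that the averages of the total changes converge to their stationary means.

It remains to compare $(\hat A,\hat B)$ with $(A,B)$. The differences $\hat A-A$ and $\hat B-B$ are the sums of $\Delta Y_t$ and of $-\Delta X_t$ over the times with $G_t=1$ and $\varepsilon_t=0$. These are the times $T'$ with $G_{T'}=1$, so the first $j$ cycles contain $(\theta/k+o(1))j$ of them.

Since $G_t$ depends only on earlier letters, the letters at these times are i.i.d. with law $\nu(\cdot\mid\varepsilon=0)$. By (2), both $\Delta X$ and $\Delta Y$ have mean $-\theta/2$ under this law.

Lemma 11 therefore applies with
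$$a=\frac{k+1}2-\frac{\theta(1-\theta)}{2k}-\frac{\theta^2}{2k}=\frac{k(k+1)-\theta}{2k},$$
$$b=\frac{k+1}4-\frac\theta{4k}+\frac{\theta(1-\theta)}{2k}+\frac{\theta^2}{2k}=\frac{k(k+1)+\theta}{4k}.$$
Since $N=k(k+1)/\theta$, we find $a/(a+b)=2(N-1)/(3N-1)$. This completes the proof of Theorem 9. ∎

## B The proof of Proposition 10

We re-index so that the walk starts at time $0$ and makes $n$ steps. Let $\zeta$ be its exit time from $\mathbb Z_{\ge0}^2$, and write $\mathbb P_z$ for its law started at $z$.

The steps are centered and have exponential moments. Since $\omega_1>0$, the zero step and the four unit steps have positive probability. So the walk is aperiodic and irreducible inside the quadrant. The theorems of Denisov and Wachtel [10] and of Duraj and Wachtel [11] then give the following, for both $W$ and $-W$. Here $p=\pi/\arccos(-\rho)$, and $z,z'\in\mathbb Z_{\ge0}^2$ are fixed.

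- **(C1)** $\mathbb P_z(\zeta>m)\asymp m^{-p/2}$. Given $\zeta>m$, the vector $W_m/\sqrt m$ converges to a law with positive density on the open quadrant.
- **(C2)** $\mathbb P_z(\zeta>m,\ W_m=z')\asymp m^{-p-1}$.
- **(C3)** Given $\zeta>m$ and $W_m=z'$, the rescaled walk converges to $\mathscr E$.

Let $\mathcal Q_n=\{\zeta>n,\ W_n=0\}$. The event $\mathcal E_n\subset\mathcal Q_n$ additionally forbids landing on $\{Y=0\}$ with a letter having $\eta=1$.

*Step 1: a lower bound.* Consider the following walks. They first move to $(0,1)$ by the letter $(-1,1)$, unless they start there. They then stay in $(0,1)+\mathbb Z^2_{\ge0}$ and are at $(0,1)$ at time $n-1$. They end with the letter $(1,0)$. All these walks belong to $\mathcal E_n$, so (C2) gives
$$\mathbb P(\mathcal E_n)\asymp\mathbb P(\mathcal Q_n)\asymp n^{-p-1}.\tag{15}$$

*Step 2: the density bound.* For fixed $z'$, we have
$$\sup_z\mathbb P_z(\zeta>m,\ W_m=z')\le Cm^{-p/2-1}.\tag{16}$$
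Indeed, reverse time, apply (C1) to the first half of the walk, and apply the local limit bound $C/m$ to the second half.

Now fix the letters with indices in $[\delta n,(1-\delta)n]$. Apply (C1) to the initial piece of the walk and (16) to the final piece. The conditional probability of $\mathcal E_n$ is then at most $C_\delta n^{-p-1}$. Dividing by (15) proves part 2.

*Step 3: the axis is visited only near the endpoints.* Let $z\in\mathbb Z^2_{\ge0}$ and $r=\lceil|z|^2\rceil+r_0$, where $r_0$ is a large constant. By (C1), with probability at least $cr^{-p/2}$, the walk from $0$ survives $r$ steps and ends above $z$ in both coordinates. Survival probabilities increase with the starting point, so
$$cr^{-p/2}\,\mathbb P_z(\zeta>m)\le\mathbb P_0(\zeta>m+r)\le Cm^{-p/2}.$$
Combining this with (16) gives
$$\mathbb P_z(\zeta>m,\ W_m=z')\le C(1+|z|)^p\,m^{-p-1}.\tag{17}$$

For $R\le n/10$, let $\mathcal A_R$ be the event that $\zeta>3R$ and $Y_t=0$ for some $t\in[R,2R]$. On this event the walk survives $R$ steps. Later $Y$, started from $0$, stays non-negative for $R$ further steps. Hence $\mathbb P(\mathcal A_R)\le CR^{-p/2-1/2}$. By (17),
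$$\mathbb P(\mathcal A_R\mid\mathcal Q_n)\le C\,\mathbb E\big[(1+|W_{3R}|)^p;\,\mathcal A_R\big]\le CR^{-1/4}.$$
For the last inequality, split according to whether $|W_{3R}|\le R^{1/2+1/(4p)}$. The complementary event contributes $O(R^{-1})$, because the steps have moments of all orders.

Sum this estimate over $R=M,2M,4M,\dots$, and do the same for the reversed walk. By (C3), a visit to the axis during $[n/10,9n/10]$ has vanishing conditional probability. Therefore
$$\limsup_n\mathbb P\big(Y_t=0\text{ for some }t\in[M,n-M]\ \big|\ \mathcal Q_n\big)\le CM^{-1/4}.\tag{18}$$

*Step 4: conclusion.* Let $\mathcal E_n^M$ be the event $\mathcal Q_n$ with the extra constraint imposed only on the first and last $M$ letters. The sum $X+Y$ changes by at most one at each step. So on $\mathcal Q_n$, these $2M$ letters range over a finite set that does not depend on $n$.

Given these letters, the rest of the walk is a quadrant bridge between two fixed points. By (C3), the rescaled walk conditioned on $\mathcal E_n^M$ converges to $\mathscr E$.

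By (15) and (18), the laws conditioned on $\mathcal E_n^M$ and on $\mathcal E_n$ are within $CM^{-1/4}+o(1)$ in total variation. Letting $n\to\infty$ and then $M\to\infty$ proves part 1. ∎
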